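\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ed}{\mathrm e}
\newcommand{\imag}{\mathrm i}
\newcommand{\Const}{\mathrm C}
\newcommand{\E}{\mathsf E}
\newcommand{\Proba}{\mathsf P}
\newcommand{\har}{{\mathrm{har}}}
\newcommand{\an}{{\mathrm{an}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A Short Proof of Asymptotic Localization\\
in the Disordered Klein-Gordon Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
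\maketitle

\begin{abstract}
De Roeck, Huveneers and Pro\'sniak proved that the disordered Klein-Gordon
chain, at fixed harmonic coupling and small anharmonicity $\lambda$, needs a
time longer than any power of $1/\lambda$ to decorrelate its mode energies or
to transport heat. We give a short proof of all four of their theorems.
The main step is to invert the generator of the harmonic dynamics on
polynomials that are odd in the momenta: each monomial is treated in a finite
box adapted to its size, and a Neumann series removes the boundary errors.
This yields one bound, uniform in the volume, that can be iterated to any order.
No explicit perturbation series is needed, and eigenfunctions in different
volumes are never compared.
\end{abstract}

\section{Introduction}

A pinned harmonic chain with random frequencies is an insulator, because its
modes are localized and each of them keeps its energy forever. At positive
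temperature, an anharmonic potential is expected to restore transport.
This paper is about how long that takes when the anharmonicity is weak.

\subsection{Model}
We study the equations of motion
\[
 \ddot q_x \;=\; -\omega_x^2q_x+\eta(\Delta q)_x-\lambda q_x^3
\]
on a long interval of $\Z$, with i.i.d.\ pinnings $\omega_x^2$, at unit
temperature. A change of temperature amounts to a rescaling of $\lambda$.
The coupling $\eta$ is arbitrary and fixed, so that $\lambda$ is the only small
parameter.

\subsection{Asymptotic Localization: Earlier Work}
One speaks of \emph{asymptotic localization} when transport is slower than any
power of the perturbation. Most rigorous results of this kind concern the atomic
limit, in which the coupling between sites is small as well: see
\cite{Huv,DH} for positive temperature, and \cite{WZ,CSZ,MSWZ} for wave packets
in the nonlinear Schr\"odinger equation. At fixed $\eta$, Bernardin and
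Huveneers \cite{BH} showed that the current of the harmonic chain is the time
derivative of a localized observable. This is the lowest order of the expansion
used below.

All orders at fixed $\eta$ were reached by De Roeck, Huveneers and Pro\'sniak
\cite{DHP}. In \cite{DHP2} they use their result to question whether the power
laws seen in simulations such as \cite{FKS} persist at long times.
Theirs is the only previous proof that we know of. It writes each order of
perturbation theory as a sum over contractions of eigenmodes of the whole chain.
Since small denominators can only be bounded in finite boxes, it then matches
the eigenpairs of the chain with those of boxes. Fractional moments, local
approximations and laws of large numbers are developed for the resulting sums,
called $Z$-collections, and each observable is shown to fit this framework.

\subsection{Inverting the Harmonic Generator in Real Space}
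Let $\cL$ generate the harmonic dynamics. Every order of the expansion requires
solving $\cL u=f$, where $f$ is a polynomial that is odd in $p$ and localized
near a site $x$. We solve this equation once and for all in the variables
$q_y,p_y$.

For a monomial living within distance $r$ of $x$, we solve the equation in the
box of radius $2r$. If $r$ exceeds a random radius $R_x$, small denominators
cost at most $\ed^{\epsilon r}$, with $\epsilon$ as small as we like, while
localization gains a factor $\ed^{-ar}$ at the boundary of the box. The error is
therefore a contraction, and a Neumann series gives an exact solution
(Proposition~\ref{pro: inverse}). The disorder enters the bound only through
$R_x$, which is stationary and does not depend on the volume. Hence Birkhoff's
theorem takes care of the thermodynamic limit. The only further fact that we need
about eigenfunctions follows from the same proposition, applied to the current
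(Lemma~\ref{lem: maximal}). These arguments replace the explicit expansion in
Section~4 of \cite{DHP}, its Sections~6 to 8, and its Appendix~A.
We also shorten the bound on denominators, by averaging over a shift of the
potential in total variation.

Several ideas are taken from \cite{DHP}: the perturbative recursion and the use
of parity in $p$, moving the current to a non-resonant site (for these, see also
\cite{Huv}), weighting the modes by $\psi_k(x)^2$ and taking fractional powers,
and bounding denominators by a uniform shift of the potential, a Vandermonde
argument and Minami's estimate. Varying the mass to avoid resonances is also
classical for the Klein-Gordon PDE \cite{Bam}. Weighted norms on coefficients
are common in lattice normal forms \cite{WZ,MSWZ}. Building an inverse out of
inverses in good boxes is modelled on multiscale analysis \cite{FS}; here it is
applied to $\cL$ instead of the Schr\"odinger operator.

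\subsection{Organization of the Paper}
Section~\ref{sec: results} states the theorems and the inputs on the harmonic
chain. Section~\ref{sec: theorems} derives the theorems from two propositions.
Section~\ref{sec: commutator} is deterministic and contains the main step.
The probabilistic estimates are in Sections~\ref{sec: denominators} and
\ref{sec: uniform}, and the two propositions are proved in
Section~\ref{sec: completing}. Appendix~\ref{sec: gibbs} deals with the Gibbs
state. Besides the ergodic theorem, we quote three results, versions of which
are also quoted in \cite{DHP}: the Kunz-Souillard bound \eqref{eq: KS}, Minami's
estimate \eqref{eq: Minami} and the Poincar\'e inequality \eqref{eq: Poincare}.

\section{Model and Results}\label{sec: results}

\subsection{Model}
Let $\Lambda_L=[-L,L]\cap\Z$ and $\eta,\lambda\ge0$. The Hamiltonian is
\[
 H=H_\har+\lambda H_\an=\sum_{x\in\Lambda_L}H_x,\qquad
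 H_x=\frac{p_x^2}2+\frac{\omega_x^2q_x^2}2+\frac\eta2(q_x-q_{x+1})^2
 +\frac\lambda4q_x^4,
\]
with $q_{L+1}=q_L$. The variables $(\omega_x^2)_{x\in\Z}$ are i.i.d., with a
density $\varrho$ supported in $[\omega_-^2,\omega_+^2]\subset(0,\infty)$.
We assume that $\varrho$ has bounded variation on $\R$, so that
\begin{equation}\label{eq: BV}
 \|\varrho(\cdot-s)-\varrho\|_{L^1(\R)}\;\le\;\Const|s|.
\end{equation}
This covers the smooth densities of \cite{DHP}, as well as the uniform one.
The symbols $\Proba$ and $\E$ refer to the disorder, while $\langle\cdot\rangle$
and $\Var$ refer to the Gibbs state, which is proportional to
$\ed^{-H}\dd q\,\dd p$ and is invariant under the dynamics. Writing
$[\cdot,\cdot]$ for the Euclidean scalar product, observables evolve by
\[
 \frac{\dd}{\dd t}f(t)=\{H,f\}(t),\qquad
 \{f,g\}=[\nabla_pf,\nabla_qg]-[\nabla_qf,\nabla_pg].
\]
In particular
\begin{equation}\label{eq: continuity}
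 \{H,H_x\}=j_x-j_{x+1},\qquad j_x=\eta(q_{x-1}-q_x)p_x\quad(-L<x\le L),
 \qquad j_{-L}=j_{L+1}=0 .
\end{equation}

\subsection{The Harmonic Chain}
An \emph{interval} will mean a finite, non-empty interval of $\Z$. On an interval
$I$, define the Anderson operator with free boundary conditions by
\[
 (\cH_Iq)_x\;=\;\omega_x^2q_x+\eta\sum_{y\in I:\,|y-x|=1}(q_x-q_y).
\]
Its eigenvalues $\nu_1^2\le\dots\le\nu_{|I|}^2$, with $\nu_k>0$, lie in
$[\omega_-^2,\omega_+^2+4\eta]$. Let $(\psi_k)$ be a corresponding real
orthonormal basis. The mode energies and the eigenfunction correlator are
\[
 E_k=\tfrac12\big([p,\psi_k]^2+\nu_k^2[q,\psi_k]^2\big),\qquad
 Q_I(x,y)=\sum_k|\psi_k(x)\psi_k(y)|.
\]
Note that $Q_I(x,y)\le Q_I(x,x)=1$.

We use two classical facts. The first is localization \cite{KS}: there are
$\Const,a>0$ such that, for every interval $I$ and all $x,y\in I$,
\begin{equation}\label{eq: KS}
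 \E\,Q_I(x,y)\;\le\;\Const\,\ed^{-a|x-y|}.
\end{equation}
Free boundary conditions amount to a deterministic potential at the ends of $I$,
and the Kunz-Souillard method allows any bounded deterministic background; see
\cite{DKS} and \cite[Section~2]{DG}. The letter $a$ keeps this meaning
throughout. The second fact is Minami's estimate \cite{Min,CGK}: a real interval
of length $\gamma$ contains two or more eigenvalues of $\cH_I$ with probability
at most $\Const(|I|\gamma)^2$. Covering the spectrum by $\Const/\gamma$
overlapping intervals of length $2\gamma$, we get
\begin{equation}\label{eq: Minami}
 \Proba\big(|\nu_k^2-\nu_l^2|<\gamma\text{ for some }k\ne l\big)
 \;\le\;\Const|I|^2\gamma,\qquad 0<\gamma\le1 .
\end{equation}
In particular, all the operators $\cH_I$ almost surely have simple spectrum.

\subsection{Constants and Stationary Sequences}
Constants $\Const,c>0$ are deterministic and may change from line to line.
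They may depend on $\eta$, $\varrho$, the order $n$, and the parameters
$d,\epsilon$ of Section~\ref{sec: commutator}. They are uniform in the volume,
the sites, $\lambda$ and $t$.

A sequence $(X_x)_{x\in\Z}$ is called \emph{stationary} if
$X_x=\Phi((\omega^2_{x+y})_{y\in\Z})$ for a single measurable function
$\Phi\ge0$ that depends neither on $L$ nor on $\lambda$. By Birkhoff's theorem,
$|\Lambda_L|^{-1}\sum_{x\in\Lambda_L}X_x\to\E X_0$ almost surely.

\subsection{Main Results}
With $E_k$ the mode energies on $\Lambda_L$, set
\[
 C_k(t)=\tfrac12\big\langle(E_k(t)-E_k(0))^2\big\rangle,\qquad
 J_x(t)=\int_0^tj_x(s)\,\dd s,\qquad
 \mathcal J(t)=\frac1{\sqrt{t|\Lambda_L|}}\sum_{x\in\Lambda_L}J_x(t).
\]
The four theorems below are Theorems~1 to 4 of \cite{DHP}. Our hypothesis on
$\varrho$ is weaker, and in Theorems~\ref{th: current} and \ref{th: ne} we have
$\sup_L$ in place of $\limsup_L$.

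\begin{Theorem}\label{th: decorrelation}
For each integer $n\ge1$ there are constants $\Const_n,c_n>0$ such that, almost
surely, for all $\lambda,t\ge0$,
\[
 \limsup_{L\to\infty}\frac1{|\Lambda_L|}\sum_{k=1}^{|\Lambda_L|}C_k(t)
 \;\le\;\Const_n\big(\lambda^{c_n}+(\lambda^nt)^2\big).
\]
\end{Theorem}

\begin{Theorem}\label{th: current}
For each integer $n\ge1$ there is a random variable $V_n>0$, with finite moments
of all orders, such that, almost surely, for all $\lambda,t\ge0$,
\[
 \sup_L\,\langle J_0(t)^2\rangle\;\le\;V_n\big(1+(\lambda^nt)^2\big).
\]
\end{Theorem}

\begin{Theorem}\label{th: GK}
For integers $n'\ge n\ge1$ there is a constant $\Const_{n'}$ such that, almost
surely, for all $\tau>0$ and $\lambda\in[0,1]$,
\[
 \limsup_{L\to\infty}\,\langle\mathcal J(\lambda^{-n'}\tau)^2\rangle
 \;\le\;\Const_{n'}(\tau+\tau^{-1})\lambda^n .
\]
At $\lambda=0$, the left-hand side is read as the limit of infinite time, taken
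after $L\to\infty$.
\end{Theorem}

\subsection{Initial States Out of Equilibrium}
Suppose that an initial probability measure $\langle\cdot\rangle_{\rm ne}$ is
given for each $L$.

\begin{Assumption}\label{as: moments}
For each $m\ge1$, the moments $\langle|q_x(t)|^m\rangle_{\rm ne}$ and
$\langle|p_x(t)|^m\rangle_{\rm ne}$ are bounded by a constant $\Const_m$, for all
$L$, $x\in\Lambda_L$ and $t\ge0$.
\end{Assumption}

\begin{Theorem}\label{th: ne}
Under Assumption~\ref{as: moments}, Theorem~\ref{th: current} holds with
$\langle\cdot\rangle_{\rm ne}$ in place of $\langle\cdot\rangle$. The bounds on
the moments of $V_n$ depend on the initial measures only through the constants
$\Const_m$.
\end{Theorem}

\section{Proof of Theorems~\ref{th: decorrelation} to \ref{th: ne}}
\label{sec: theorems}

We fix $n$ and derive the theorems from Propositions~\ref{pro: modes} and
\ref{pro: currents}, which are proved in Section~\ref{sec: completing}.

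For a monomial $w$ in the variables $q_y,p_y$, let $\supp w$ be the set of sites
that occur in it, and let $\rho_x(w)=\max\{|y-x|:y\in\supp w\}$, with
$\rho_x(1)=0$. For a polynomial $f=\sum_wc_ww$ and $b>0$, define
\[
 \|f\|=\sum_w|c_w|,\qquad
 |f|_x=\sum_w|c_w|\,(1+\rho_x(w))^2,\qquad
 \|f\|_{x,b}=\sum_w|c_w|\,\ed^{b\rho_x(w)} .
\]
All polynomials in this section have degree at most $2n+4$. Under
Assumption~\ref{as: moments}, H\"older's inequality gives
$\langle f(t)^2\rangle_{\rm ne}^{1/2}\le\Const\|f\|$. Now, if
$f=\{H,u\}+\lambda^ng$, then
\begin{equation}\label{eq: integrated}
 \int_0^tf(s)\,\dd s\;=\;u(t)-u(0)+\lambda^n\int_0^tg(s)\,\dd s ,
\end{equation}
and therefore
\begin{equation}\label{eq: basic}
 \Big\langle\Big(\int_0^tf(s)\,\dd s\Big)^2\Big\rangle_{\rm ne}^{1/2}
 \;\le\;\Const(1+\lambda^nt)\big(\|u\|+\|g\|\big).
\end{equation}
The Gibbs state satisfies Assumption~\ref{as: moments} by
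Lemma~\ref{lem: gibbs}, so these bounds apply to it too.

\subsection{Proof of Theorem~\ref{th: decorrelation}}

\begin{Proposition}\label{pro: modes}
There is a stationary sequence $(Y_x)$, with $\E Y_0^\alpha<\infty$ for some
$\alpha\in(0,1]$, such that the following holds almost surely. For all $L$,
$\lambda\in[0,1]$ and $x\in\Lambda_L$, there are polynomials $u_{k,x},g_{k,x}$,
$1\le k\le|\Lambda_L|$, with
\[
 \{H_\an,E_k\}=\{H,u_{k,x}\}+\lambda^ng_{k,x},\qquad
 \sum_k\psi_k(x)^2\big(\|u_{k,x}\|+\|g_{k,x}\|\big)\le Y_x .
\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{th: decorrelation}]
By Lemma~\ref{lem: gibbs}, $C_k(t)\le2\langle E_k^2\rangle\le\Const$, which
settles the case $\lambda>1$. Let $\lambda\le1$. As
$\{H,E_k\}=\lambda\{H_\an,E_k\}$, the bound \eqref{eq: basic} gives, for every
$x\in\Lambda_L$,
\[
 C_k(t)\;\le\;\Const\,C_k(t)^{1/2}
 \;\le\;\Const\lambda(1+\lambda^nt)\big(\|u_{k,x}\|+\|g_{k,x}\|\big).
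\]
Since $\sum_k\psi_k(x)^2=1$, it follows that
\[
 \sum_k\psi_k(x)^2C_k(t)\;\le\;\Const\min\{1,\lambda(1+\lambda^nt)Y_x\}
 \;\le\;\Const\lambda^\alpha\big(1+(\lambda^nt)^2\big)Y_x^\alpha .
\]
Sum over $x\in\Lambda_L$, use $\sum_x\psi_k(x)^2=1$, and apply Birkhoff's theorem
to $(Y_x^\alpha)$. This proves the claim with $c_n=\alpha$.
\end{proof}

\subsection{Proof of Theorems~\ref{th: current} to \ref{th: ne}}

\begin{Proposition}\label{pro: currents}
There is a stationary sequence $(W_x)$, with finite moments of all orders, such
that the following holds almost surely. For all $L$, $\lambda\in[0,1]$ and
$x\in\Lambda_L$, there are polynomials $u_x,g_x$ with
\[
 j_x=\{H,u_x\}+\lambda^ng_x,\qquad |u_x|_x+|g_x|_x\le W_x .
\]
\end{Proposition}

\begin{proof}[Proof of Theorems~\ref{th: current} and \ref{th: ne}]
Take $V_n=\Const(1+W_0^2)$. For $\lambda\le1$, use \eqref{eq: basic}. For
$\lambda>1$, use
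$\langle J_0(t)^2\rangle_{\rm ne}\le\Const t^2\le\Const(\lambda^nt)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: GK}]
Let $U=\sum_xu_x$ and $G=\sum_xg_x$, all sums being over $\Lambda_L$. Only the
monomials that contain the site $y$ contribute to derivatives at $y$, so
\[
 \|\partial_{q_y}u_x\|+\|\partial_{p_y}u_x\|\;\le\;\Const(1+|x-y|)^{-2}W_x .
\]
The Poincar\'e inequality \eqref{eq: Poincare} and Young's convolution
inequality yield
\[
 \Var U\;\le\;\Const\sum_y\Big(\sum_x\frac{W_x}{(1+|x-y|)^2}\Big)^2
 \;\le\;\Const\sum_xW_x^2 ,
\]
and the same bound holds for $G$. Moreover $\langle\lambda^nG\rangle=0$, because
$\langle j_x\rangle=0$ and $\langle\{H,U\}\rangle=0$. Hence
\eqref{eq: integrated} and Birkhoff's theorem give, for all $t>0$,
\[
 \limsup_{L\to\infty}\,\langle\mathcal J(t)^2\rangle
 \;\le\;\limsup_{L\to\infty}
 \frac{8\Var U+2(\lambda^nt)^2\Var G}{t|\Lambda_L|}
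 \;\le\;\Const\big(t^{-1}+\lambda^{2n}t\big).
\]
Use this at order $n'$, with $t=\lambda^{-n'}\tau$.
\end{proof}

\section{Solution of the Commutator Equation}\label{sec: commutator}

The disorder is fixed in this section. A polynomial is called \emph{even} or
\emph{odd} according to its parity under $\Pi(q,p)=(q,-p)$. The harmonic dynamics
on an interval $I$ is generated by
\[
 \cL_I\;=\;[p,\nabla_q]-[\cH_Iq,\nabla_p].
\]
This operator reverses parity and preserves the space of homogeneous polynomials
of each degree. If $I\subset\Lambda$ are intervals and $v$ is a polynomial on
$I$, then
\begin{equation}\label{eq: boundary}
 \cL_\Lambda v\;=\;\cL_Iv+\eta\sum_{(y,y')}(q_{y'}-q_y)\,\partial_{p_y}v ,
\end{equation}
where the sum is over the pairs of neighbors $y\in I$,
$y'\in\Lambda\setminus I$. There are at most two such pairs.

\subsection{Solving the Equation in a Box}
Fix an integer $d\ge2$. We measure the quality of an interval $I$ by
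\begin{equation}\label{eq: D and M}
 D_I=\min\big\{|\sigma\cdot\nu|:\sigma\in\Z^{|I|},\ 0<|\sigma|_1\le d\big\},
 \qquad
 M_I=\frac{|I|^{2d}}{D_I}\,\max_{y,z\in I}\ed^{a|y-z|}Q_I(y,z),
\end{equation}
where $\sigma\cdot\nu=\sum_k\sigma_k\nu_k$ and $|\sigma|_1=\sum_k|\sigma_k|$.
If $D_I=0$, then $M_I=\infty$.

\begin{Lemma}\label{lem: box}
Let $D_I>0$ and let $w$ be an odd monomial on $I$ of degree at most $d$. There is
a real, even polynomial $v$ on $I$, homogeneous of the same degree as $w$, such
that $\cL_Iv=w$ and
\[
 \|v\|\le\Const M_I,\qquad
 \|\partial_{p_y}v\|\le\Const M_I\,\ed^{-a\dist(y,\,\supp w)}\quad(y\in I).
\]
\end{Lemma}

\begin{proof}
For $\theta\in(\R/2\pi\Z)^{|I|}$, let $T_\theta$ rotate the $k$th mode by the
angle $\theta_k$:
\begin{equation}\label{eq: torus}
\begin{aligned}
 q_z\circ T_\theta&=\sum_k\psi_k(z)
 \big(\cos\theta_k\,[q,\psi_k]+\nu_k^{-1}\sin\theta_k\,[p,\psi_k]\big),\\
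 p_z\circ T_\theta&=\sum_k\psi_k(z)
 \big(\cos\theta_k\,[p,\psi_k]-\nu_k\sin\theta_k\,[q,\psi_k]\big).
\end{aligned}
\end{equation}
This is an action of the torus, whose orbits are the joint level sets of the
$E_k$. The harmonic flow is $T_{t\nu}$, and $T_\theta\Pi=\Pi T_{-\theta}$.
Expand in $\theta$:
\[
 w\circ T_\theta\;=\;\sum_{|\sigma|_1\le d}\ed^{\imag\sigma\cdot\theta}w_\sigma .
\]
The $w_\sigma$ are homogeneous polynomials of the same degree as $w$. By
uniqueness of Fourier coefficients,
\[
 w_\sigma\circ T_\theta=\ed^{\imag\sigma\cdot\theta}w_\sigma,\qquad
 w_\sigma\circ\Pi=-w_{-\sigma},\qquad \overline{w_\sigma}=w_{-\sigma}.
\]
In particular $\cL_Iw_\sigma=\imag(\sigma\cdot\nu)w_\sigma$. The polynomial $w_0$
is odd and constant on orbits. As $(q,p)$ and $(q,-p)$ lie on the same orbit,
$w_0=0$. Therefore
\[
 v\;=\;\sum_{0<|\sigma|_1\le d}\frac{w_\sigma}{\imag\,\sigma\cdot\nu}
\]
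is real and even, and it solves $\cL_Iv=w$.

In the linear forms \eqref{eq: torus}, the coefficients of $q_y$ and $p_y$ are
bounded by $\Const Q_I(y,z)\le\Const$. The polynomial $w\circ T_\theta$ is a
product of at most $d$ such forms, with $z\in\supp w$. Hence all its coefficients
are bounded by $\Const$, and those of the monomials containing $p_y$ are bounded
by $\Const\max_{z\in\supp w}Q_I(y,z)$. Integrating over $\theta$, the same bounds
hold for each $w_\sigma$. There are at most $(2|I|+1)^d$ vectors $\sigma$ and
$(2|I|)^d$ monomials, so both estimates follow from \eqref{eq: D and M}.
\end{proof}

\subsection{From Boxes to the Whole Chain}
Fix $0<\epsilon\le a/12$. For $x\in\Z$ and an integer $r\ge1$, we call $(x,r)$
\emph{resonant} if
\[
 M_I>\ed^{\epsilon r}\quad\text{for some interval }I\subset[x-2r,x+2r].
\]
Let $r_0\ge1$ be an integer constant, chosen in the next proof, and set
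\[
 R_x\;=\;\min\{R\in\Z:\ R\ge r_0\text{ and no $(x,r)$ with $r\ge R$ is
 resonant}\},
\]
with $\min\varnothing=\infty$. The sequence $(R_x)$ depends on $d$ and
$\epsilon$, and it is stationary.

\begin{Proposition}\label{pro: inverse}
Let $3\epsilon\le b\le a/4$, let $\Lambda$ be an interval, and let $x\in\Lambda$
with $R_x<\infty$. For every odd homogeneous polynomial $f$ on $\Lambda$ of
degree at most $d$, there is an even homogeneous polynomial $u$ on $\Lambda$ of
the same degree such that
\[
 \cL_\Lambda u=f,\qquad \|u\|_{x,b/3}\;\le\;\Const\,\ed^{bR_x}\|f\|_{x,b}.
\]
\end{Proposition}

\begin{proof}
Let $\mathcal P$ be the finite-dimensional space spanned by the odd monomials on
$\Lambda$ of the same degree as $f$. For a monomial $w\in\mathcal P$, put
\[
 r=\max\{R_x,\rho_x(w)\},\qquad I=\Lambda\cap[x-2r,x+2r],
\]
so that $M_I\le\ed^{\epsilon r}$. Let $\mathcal Gw$ be the solution of
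$\cL_Iv=w$ given by Lemma~\ref{lem: box}, and extend $\mathcal G$ linearly to
$\mathcal P$. Since $\epsilon\le b/3$,
\begin{equation}\label{eq: G bound}
 \|\mathcal Gw\|_{x,b/3}\;\le\;\Const\,\ed^{\epsilon r}\ed^{2br/3}
 \;\le\;\Const\,\ed^{br}\;\le\;\Const\,\ed^{bR_x}\|w\|_{x,b}.
\end{equation}

Consider the error $\mathcal K=1-\cL_\Lambda\mathcal G$, which maps $\mathcal P$
to itself. Then $-\mathcal Kw$ is the boundary sum in \eqref{eq: boundary}, with
$v=\mathcal Gw$. Every site $y$ in this sum has $|y-x|=2r$, and so lies at
distance at least $r$ from $\supp w$. As $\epsilon+2b\le2a/3$ and $r\ge r_0$,
\begin{equation}\label{eq: K bound}
 \|\mathcal Kw\|_{x,b}\;\le\;\Const\,\ed^{\epsilon r}\ed^{-ar}\ed^{b(2r+1)}
 \;\le\;\Const\,\ed^{-ar_0/3}\;\le\;\tfrac12\;\le\;\tfrac12\|w\|_{x,b},
\end{equation}
where we have fixed $r_0$ large enough for the third inequality to hold.

Our norms are weighted $\ell^1$ norms, so \eqref{eq: G bound} and
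\eqref{eq: K bound} extend from monomials to all of $\mathcal P$. Thus
$\mathcal K$ has norm at most $1/2$, and
$u=\mathcal G\sum_{i\ge0}\mathcal K^if$ has the required properties.
\end{proof}

\subsection{Iterating to Order $n$}

\begin{Corollary}\label{cor: expansion}
Let $0<b\le a/4$, and define $R_x$ with $d=2n+2$ and $\epsilon=3^{-n}b$. Let
$\lambda\in[0,1]$ and let $x\in\Lambda_L$ with $R_x<\infty$. For every odd
homogeneous polynomial $f$ on $\Lambda_L$ of degree at most $4$, there are
polynomials $u,g$ of degree at most $2n+4$ such that
\[
 f=\{H,u\}+\lambda^ng,\qquad
 \|u\|_{x,\epsilon}+\|g\|_{x,\epsilon}\;\le\;\Const\,\ed^{aR_x}\|f\|_{x,b}.
\]
\end{Corollary}

\begin{proof}
We have $\{H,\cdot\}=\cL_{\Lambda_L}+\lambda\{H_\an,\cdot\}$. The operator
$\{H_\an,\cdot\}=-\sum_yq_y^3\partial_{p_y}$ reverses parity, raises the degree
by two, and does not change the support of monomials. Hence, for every $b'>0$,
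\begin{equation}\label{eq: anharmonic}
 \|\{H_\an,v\}\|_{x,b'}\;\le\;(\deg v)\,\|v\|_{x,b'} .
\end{equation}
Put $f^{(0)}=f$. For $0\le i<n$, use Proposition~\ref{pro: inverse}, with
$3^{-i}b$ in place of $b$, to define
\[
 \cL_{\Lambda_L}u^{(i)}=f^{(i)},\qquad f^{(i+1)}=-\{H_\an,u^{(i)}\}.
\]
This is allowed, since $f^{(i)}$ is odd and homogeneous of degree at most
$4+2i\le d$, and $3^{-i}b\ge3\epsilon$. With $u=\sum_{i<n}\lambda^iu^{(i)}$ and
$g=f^{(n)}$, the identity follows by telescoping. Step $i$ costs a factor
$\Const\exp(3^{-i}bR_x)$, and $\sum_i3^{-i}b\le a$.
\end{proof}

\section{Small Denominators}\label{sec: denominators}

The following is a version of \cite[Theorem~5]{DHP}. It rests on the same
mechanism: the functions $s\mapsto(\nu_k^2+s)^{1/2}$ are linearly independent.

\begin{Proposition}\label{pro: denominators}
For every interval $I$ and every $\delta>0$,
\[
 \Proba(D_I\le\delta)\;\le\;\Const|I|^{d+2}\,\delta^{\frac1{d(2d+1)}} .
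\]
\end{Proposition}

\begin{proof}
Fix $\sigma$ with $0<|\sigma|_1\le d$, and $0<\gamma\le1$. Let $\Omega_\gamma$ be
the event that $|\nu_k^2-\nu_l^2|\ge\gamma$ for all $k\ne l$. Adding $s\ge0$ to
every $\omega_x^2$ leaves these spacings unchanged and turns $\sigma\cdot\nu$
into
\[
 F(s)\;=\;\sum_k\sigma_k(\nu_k^2+s)^{1/2}.
\]

We first show that, on $\Omega_\gamma$, some derivative of $F$ is not small.
Choose $l$ with $\sigma_l\ne0$, and let $P(X)=\prod(X-\nu_k^{-2})$, the product
being over $k\ne l$ with $\sigma_k\ne0$. Then
\[
 \Big|\sum_k\sigma_k\nu_k^{-1}P(\nu_k^{-2})\Big|
 \;=\;\big|\sigma_l\nu_l^{-1}P(\nu_l^{-2})\big|\;\ge\;c\gamma^d .
\]
The polynomial $P$ has degree less than $d$ and bounded coefficients, and
$F^{(j)}(0)$ is a non-zero numerical multiple of $\sum_k\sigma_k\nu_k^{1-2j}$.
So the sum on the left is a combination of $F'(0),\dots,F^{(d)}(0)$ with bounded
coefficients, and $|F^{(j)}(0)|\ge c\gamma^d$ for some $1\le j\le d$. Since
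$|F^{(j+1)}|\le\Const$ on $[0,\infty)$, there is a constant $c_0\le1$ such that
\[
 |F^{(j)}|\ge h\quad\text{on }[0,h],\qquad\text{where }h=c_0\gamma^d .
\]

Next comes a standard sublevel set estimate, cf.~\cite{CCW}. Let
$\delta=h^{2d+1}$, and let $m$ be the Lebesgue measure of the compact set
$\{s\in[0,h]:|F(s)|\le\delta\}$. If $m>0$, this set contains points
$s_0,\dots,s_j$ at mutual distance at least $m/j$. By the mean value theorem for
divided differences,
\[
 \frac h{j!}\;\le\;
 \Big|\sum_{i=0}^j\frac{F(s_i)}{\prod_{i'\ne i}(s_i-s_{i'})}\Big|
 \;\le\;\frac{\Const\delta}{m^j}.
\]
Thus $m\le\Const h^{2d/j}\le\Const h^2$ on $\Omega_\gamma$.

Finally, by \eqref{eq: BV}, the shift by $s$ changes the law of
$(\omega_x^2)_{x\in I}$ by at most $\Const|I|s$ in total variation. Averaging
over $s\in[0,h]$ and using Fubini's theorem, we get
\[
 \Proba\big(\Omega_\gamma,\,|F(0)|\le\delta\big)
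 \;\le\;\Const|I|h+\frac1h\int_0^h
 \Proba\big(\Omega_\gamma,\,|F(s)|\le\delta\big)\,\dd s
 \;\le\;\Const|I|h .
\]
With \eqref{eq: Minami}, this gives
$\Proba(|\sigma\cdot\nu|\le\delta)\le\Const|I|^2\gamma$ for
$\delta=(c_0\gamma^d)^{2d+1}$. A union bound over $\sigma$ proves the claim for
$\delta\le c_0^{2d+1}$. For larger $\delta$ it holds by enlarging $\Const$.
\end{proof}

\section{Estimates Uniform in the Volume}\label{sec: uniform}

\subsection{Control on Resonances}

\begin{Lemma}\label{lem: radius}
For any choice of $d$ and $\epsilon$, the following hold.
\begin{enumerate}
\item $\Proba(R_x>r)\le\Const\ed^{-cr}$ for all $r\ge0$. In particular, all the
$R_x$ are almost surely finite.
\item There is a constant $r_1$ such that the stationary sequence
$\ell_x=\min\{\ell\ge0:R_{x+\ell}\le r_1\}$ has finite moments of all orders.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $M_I>\ed^{\epsilon r}$, then $D_I\le\ed^{-\epsilon r/2}$ or
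$|I|^{2d}\sum_{y,z}\ed^{a|y-z|}Q_I(y,z)\ge\ed^{\epsilon r/2}$. By
Proposition~\ref{pro: denominators}, and by \eqref{eq: KS} with Markov's
inequality, both events have probability at most $\Const|I|^{2d+2}\ed^{-cr}$.
Summing over the intervals $I\subset[x-2r,x+2r]$, we see that $(x,r)$ is
resonant with probability at most $\Const\ed^{-cr}$. Summing over $r$ gives the
first claim.

Choose an integer $r_1\ge r_0$ with $\Proba(R_0>r_1)\le1/2$, and let $N\ge r_1$
be an integer. If $\ell_0\ge5N^2$, then each of the $N$ sites
$y=0,5N,\dots,5N(N-1)$ has a resonant pair $(y,r)$ with $r\ge r_1$. The
probability that one of them has such a pair with $r>N$ is at most
$\Const N\ed^{-cN}$. Otherwise, each of them has one with $r_1\le r\le N$.
These $N$ events have probability at most $1/2$, and they are independent since
they depend on the disjoint sets $[y-2N,y+2N]$. Hence
$\Proba(\ell_0\ge5N^2)\le\Const N\ed^{-cN}+2^{-N}$.
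\end{proof}

\subsection{Localization in All Volumes at Once}
Theorem~\ref{th: decorrelation} involves the modes of $\Lambda_L$ for every $L$,
so we need \eqref{eq: KS} with a supremum over the volume inside the
expectation. Let
\[
 Q^*(x,y)\;=\;\sup\{Q_\Lambda(x,y):\Lambda\text{ an interval containing $x$ and
 $y$}\}.
\]

\begin{Lemma}\label{lem: maximal}
There is a constant $a^*>0$ such that
$\E\,Q^*(x,y)\le\Const\ed^{-a^*|x-y|}$ for all $x,y\in\Z$.
\end{Lemma}

\begin{proof}
We may assume that $x<y$. Let $z=\lceil(x+y)/2\rceil$, and let $\Lambda$ contain
$x$ and $y$. Proposition~\ref{pro: inverse}, with $d=2$, $b=a/4$ and
$\epsilon=a/12$, provides an even quadratic form $u$ with
\[
 \cL_\Lambda u=\eta(q_{z-1}-q_z)p_z,\qquad
 \|u\|_{z,a/12}\le\Const\ed^{aR_z/4}.
\]
By \eqref{eq: boundary}, the harmonic Hamiltonian $H^+$ of the interval
$\Lambda\cap[z,\infty)$ solves the same equation. So $H^+-u$ is conserved. Being
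even, it can be written as $\frac12[p,Ap]+\frac12[q,Bq]$ with $A,B$ symmetric,
and conservation reads $B=A\cH_\Lambda$. Thus $A$ commutes with $\cH_\Lambda$.
As the spectrum is simple, $A\psi_k=\beta_k\psi_k$ for some real numbers
$\beta_k$.

Let $e_x$ be the basis vector at $x$, and $\|\cdot\|_2$ the Euclidean norm. From
$1\le|\beta_k|+|1-\beta_k|$ and the Cauchy-Schwarz inequality,
\[
 Q_\Lambda(x,y)\le\sum_k|\beta_k\psi_k(x)|\,|\psi_k(y)|
 +\sum_k|\psi_k(x)|\,|(1-\beta_k)\psi_k(y)|
 \le\|Ae_x\|_2+\|(1-A)e_y\|_2 .
\]
Now $A=\chi_{[z,\infty)}-\nabla_p^2u$ and $x<z\le y$. The right-hand side is
therefore at most
\[
 \|\partial_{p_x}u\|+\|\partial_{p_y}u\|
 \;\le\;\Const\,\ed^{aR_z/4}\,\ed^{-a|x-y|/24},
\]
whatever $\Lambda$ is. If $R_z\le|x-y|/12$, we get
$Q^*(x,y)\le\Const\ed^{-a|x-y|/48}$. On the complementary event, use $Q^*\le1$
and Lemma~\ref{lem: radius}.
\end{proof}

\section{Completing the Proof}\label{sec: completing}

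Set $b=\min\{a/4,a^*/2\}$. Let $d$, $\epsilon$ and $R_x$ be as in
Corollary~\ref{cor: expansion}, and let $r_1$ and $\ell_x$ be given by
Lemma~\ref{lem: radius} for this choice.

\subsection{Proof of Proposition~\ref{pro: modes}}
For $x\in\Lambda_L$, let
\[
 N_{k,x}=\sum_{y\in\Lambda_L}\ed^{b|x-y|}|\psi_k(y)|,\qquad
 S_x=\sum_{y\in\Z}\ed^{b|x-y|}Q^*(x,y).
\]
Then $\sum_k|\psi_k(x)|N_{k,x}\le S_x$, and $\E S_0<\infty$ by
Lemma~\ref{lem: maximal}. The polynomial $\{H_\an,E_k\}$ is odd and homogeneous
of degree $4$. By \eqref{eq: anharmonic},
\[
 \|\{H_\an,E_k\}\|_{x,b}\;\le\;2\|E_k\|_{x,b}\;\le\;\Const N_{k,x}^2 .
\]
Corollary~\ref{cor: expansion} at the site $x$ provides $u_{k,x}$ and $g_{k,x}$,
with
\[
 \sum_k\psi_k(x)^2\big(\|u_{k,x}\|+\|g_{k,x}\|\big)
 \;\le\;\Const\ed^{aR_x}\sum_k\psi_k(x)^2N_{k,x}^2
 \;\le\;\Const\ed^{aR_x}S_x^2\;=:\;Y_x .
\]
The sequence $(Y_x)$ is stationary. By Lemma~\ref{lem: radius},
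$(\E Y_0^\alpha)^2\le\Const\,\E(\ed^{2\alpha aR_0})\,\E(S_0^{4\alpha})$ is finite
for small $\alpha>0$. \qed

\subsection{Proof of Proposition~\ref{pro: currents}}
For $x\in\Lambda_L$, let $y=\min\{x+\ell_x,L+1\}$. We can write
\[
 j_y=\{H,u\}+\lambda^ng,\qquad
 \|u\|_{y,\epsilon}+\|g\|_{y,\epsilon}\le\Const .
\]
Indeed, if $y=L+1$ we take $u=g=0$. Otherwise $R_y\le r_1$, and we apply
Corollary~\ref{cor: expansion} at the site $y$. By \eqref{eq: continuity}, the
polynomials
\[
 u_x=u+\sum_{x\le z<y}H_z,\qquad g_x=g
\]
satisfy $j_x=\{H,u_x\}+\lambda^ng_x$. The sum has at most $\ell_x$ terms, each
with $|H_z|_x\le\Const(1+\ell_x)^2$. Also, every monomial $w$ satisfies
\[
 (1+\rho_x(w))^2\;\le\;(1+\ell_x)^2(1+\rho_y(w))^2
 \;\le\;\Const(1+\ell_x)^2\ed^{\epsilon\rho_y(w)} .
\]
Hence $|u_x|_x+|g_x|_x\le\Const(1+\ell_x)^3=:W_x$. This sequence is stationary,
and it has finite moments of all orders by Lemma~\ref{lem: radius}. \qed

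\appendix
\section{Moments in the Gibbs State}\label{sec: gibbs}

For all $L$ and $\lambda\ge0$, the Hessian of $H$ is bounded below by
$\min\{1,\omega_-^2\}$. The Brascamp-Lieb inequality \cite[Theorem~4.1]{BL} then
states that every polynomial $f$ satisfies
\begin{equation}\label{eq: Poincare}
 \Var f\;\le\;\max\{1,\omega_-^{-2}\}\sum_{y\in\Lambda_L}
 \big\langle(\partial_{q_y}f)^2+(\partial_{p_y}f)^2\big\rangle .
\end{equation}

\begin{Lemma}\label{lem: gibbs}
Let $X=[q,\psi]$ or $X=[p,\psi]$, with $\psi$ a unit vector. Then
$\langle X^{2m}\rangle\le\Const_m$ for every integer $m\ge1$. In particular,
$\langle E_k^2\rangle\le\Const$, and the Gibbs state satisfies
Assumption~\ref{as: moments}.
\end{Lemma}

\begin{proof}
We use the usual induction, as in \cite[Appendix~B]{DHP}. By
\eqref{eq: Poincare},
\[
 \langle X^{2m}\rangle\;\le\;\langle X^m\rangle^2
 +\Const m^2\langle X^{2m-2}\rangle .
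\]
For $m=1$, we have $\langle X\rangle=0$ since $H(-q,-p)=H(q,p)$. For $m\ge2$, we
have $|X|^m\le1+X^{2m-2}$, so the induction hypothesis bounds both terms.
The last claim follows from the invariance of the Gibbs state.
\end{proof}

\end{document}
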